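# Twelve-Dimensional Supersymmetric Gauge Theory as the Large $N$ Limit for All Times

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that classical solutions of ten-dimensional $U(N)$ supersymmetric Yang-Mills theory converge to solutions of Nishino's twelve-dimensional gauge theory. For initial data of Gevrey class 2 in the two extra coordinates, compactified with radius $R$, the error is $O(R^4/N^2)$ on a time interval independent of $N$ and $R$. Fermions and Coulomb fields are included, and the Gauss law holds exactly at every $N$. If the data lie below a threshold independent of $N$ and $R$, both theories have global solutions and the same bound holds uniformly for all time. The large $N$ limit then commutes with the passage to scattering states. The decompactified theory is reached whenever $R^2/N\to0$. A dimensional reduction to three dimensions shows that the hypotheses are needed. In every Gevrey class of order above 2, convergence fails instantly for some arbitrarily small data. In class 2, it fails at a finite time for some large data.

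## 1. Introduction

The replacement of large $N$ commutators by Poisson brackets underlies the matrix description of membranes [1] and of M-theory [2]. In Yang-Mills (YM) theory it trades the color indices for two extra coordinates [3]. At finite $N$ the same can be done with the Moyal bracket [4][5]. Nishino [6] applied this replacement to ten-dimensional (10D) supersymmetric YM theory, decompactified the extra coordinates, and obtained a supersymmetric gauge theory in 12D.

In these works the limit is taken in the lagrangian. This does not show that solutions converge. The $U(N)$ coupling grows like $N$, so the usual existence theory gives a lifetime that shrinks to zero. Small-data theorems at fixed $N$, such as [7], do not apply either. In the limiting equations the interactions carry derivatives in directions with no kinetic term, so even the existence of 12D solutions needs proof.

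The closest rigorous results known to us concern other questions. They establish the convergence of the bracket on fixed functions [8], the convergence of the sine-bracket approximation to the 2D Euler equation [9], local existence for non-degenerate light-cone membranes [10], and the convergence of the semiclassical spectrum of a supermembrane matrix model [11]. We know of no published convergence theorem for the gauge field equations of [3] or [6], even for short times.

In this paper we prove such a theorem. It has an explicit rate, holds for all time when the data are small, and has the optimal Gevrey exponent. The main new device is a *sliding gauge*, in which each Fourier mode in the extra coordinates passes from the temporal gauge to the Lorenz gauge at a time proportional to its momentum. We combine it with two standard methods: energy estimates with a decreasing Gevrey radius [12], and Klainerman's vector fields [13]. The counterexamples use the Nielsen-Olesen unstable mode [14]. All our statements concern the classical theories.

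## 2. Canonical Variables and an Exact Map to $U(N)$

We first recall the sine bracket [4] in a normalization suited to decompactification. Let $y=(p,q)$ have periods $2\pi R$, with $R\ge1$. We write

$$f(y)=\int d\eta\,\hat f(\eta)e^{i\eta\cdot y},\qquad \int d\eta\equiv\frac1{(2\pi R)^2}\sum_{\eta\in R^{-1}\mathbb Z^2},\qquad \langle\eta\rangle\equiv1+|\eta| . \tag{2.1}$$

The Parseval and Young relations hold with constant one, and $\int d\eta\,\langle\eta\rangle^{-4}$ is bounded uniformly in $R$. We denote the Fourier multiplier $\langle\eta\rangle$ by $\Lambda$.

For $0\le\theta\le1$, define a Lie bracket by

$$\{e^{i\xi\cdot y},e^{i\zeta\cdot y}\}_\theta=h_\theta(\xi,\zeta)\,e^{i(\xi+\zeta)\cdot y},\qquad h_\theta\equiv-\frac2\theta\sin\frac{\theta(\xi_p\zeta_q-\xi_q\zeta_p)}2 . \tag{2.2}$$

At $\theta=0$ this is the Poisson bracket $f_{,p}g_{,q}-f_{,q}g_{,p}$. We have

$$|h_\theta|\le|\xi||\zeta|,\qquad |h_\theta-h_0|\le\tfrac1{24}\theta^2|\xi|^3|\zeta|^3,\qquad \int d^2y\,g\{f,g\}_\theta=0 . \tag{2.3}$$

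Let $|j\rangle$, $j\in\mathbb Z_N$, be an orthonormal basis of $\mathbb C^N$. Define a linear map $Q$ from functions to matrices by

$$Q\big(f(p)e^{ikq/R}\big)|j\rangle=f\Big(\frac{2\pi R}N\big(j+\tfrac k2\big)\Big)|j+k\rangle . \tag{2.4}$$

The unitary matrices $U_{l,k}\equiv Q(e^{i(lp+kq)/R})$ obey $U_{l,k}U_{l',k'}=e^{i\pi(lk'-kl')/N}U_{l+l',k+k'}$. Hence $Q$ takes real functions to hermitian matrices, and

$$Q\{f,g\}_\theta=\frac i\theta[Qf,Qg]\qquad\text{for}\quad\theta=\frac{2\pi R^2}N . \tag{2.5}$$

For matrix fields on $\mathbb R^9$ we use the norm

$$\|\mathbf f\|_{\rm mat}^2\equiv\frac{(2\pi R)^2}N\int d^9x\,\operatorname{tr}\mathbf f^\dagger\mathbf f , \tag{2.6}$$

summed over all components. Two matrices $U_{l,k}$ agree up to sign if their labels agree modulo $N$, and are orthogonal otherwise. The momenta identified in this way form a lattice of spacing $N/R\ge2\pi$. The Cauchy-Schwarz inequality on each such lattice gives, uniformly in $N$ and $R$,

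$$\|Qf\|_{\rm mat}\le C\|\Lambda^2f\|_{L^2_{x,y}} . \tag{2.7}$$

Moreover, $(2\pi R)^2N^{-1}\operatorname{tr}(Qf\,Qg)=\int d^2y\,fg$ if $\hat f$ and $\hat g$ vanish for $|\eta|\ge\pi R/\theta$.

## 3. The 12D Theory and Its Large $N$ Limit

In this section we fix the notation and state the results.

The indices $\mu,\nu=0,\dots,9$ and $i,j=1,\dots,9$ refer to the 10D coordinates $(t,x)$, with signature $(-,+,\dots,+)$. The components $A_\pm$ and half of the 12D gaugino drop out of the field equations (3.11) and (3.12) of [6]. After rescaling the fields, those equations are the case $\theta=0$ of

$$D^\mu F_{\mu\nu}=J_\nu,\qquad\gamma^\mu D_\mu\lambda=0, \tag{3.1}$$

$$D_\mu\equiv\partial_\mu+\{A_\mu,\cdot\}_\theta,\qquad F_{\mu\nu}\equiv\partial_\mu A_\nu-\partial_\nu A_\mu+\{A_\mu,A_\nu\}_\theta,\qquad J^\mu\equiv\tfrac12\gamma^\mu_{\alpha\beta}\{\lambda^\alpha,\lambda^\beta\}_\theta .$$

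Here $\gamma^0=I$, and the $\gamma^i$ are the real symmetric $16\times16$ Dirac matrices of $SO(9)$. The coefficient of $J^\mu$ is a convention that plays no role below. With $E_i\equiv F_{0i}$, the Gauss law is $D_iE_i=J^0$.

The $U(N)$ theory is (3.1) with matrix fields, printed in boldface, and with the bracket $i\theta^{-1}[\,\cdot\,,\cdot\,]$. Its coupling is therefore $N/2\pi R^2$. By (2.5), $Q$ maps every solution of (3.1) with $\theta=2\pi R^2/N$ to an exact $U(N)$ solution.

The fields take values in a real Grassmann algebra with any finite number $n$ of generators, with $A_\mu$ even and $\lambda$ odd. We write $f_I$ for the real coefficient of a monomial of degree $|I|$, and call $f_\emptyset$ the body of $f$. With $w(\eta)\equiv\exp(\sigma\langle\eta\rangle^{1/2})$, put

$$\|f\|_{r,\sigma}^2\equiv\sum_I\int d\eta\,\langle\eta\rangle^{-2|I|}w^2\Big(\|\hat f_I\|_{H^r_x}^2+\langle\eta\rangle^{2r}\|\hat f_I\|_{L^2_x}^2\Big). \tag{3.2}$$

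By Parseval's identity, this is finite for some $\sigma>0$ exactly when

$$\|\partial_y^\alpha f\|_{L^2_yH^r_x}\le C^{|\alpha|+1}(\alpha!)^2\quad\text{for all }\alpha , \tag{3.3}$$

and the equivalence is uniform in $R$. This is Gevrey class 2 in $y$, which contains functions of compact support. We fix an integer $m\ge2n+300$, with no attempt to optimize it.

We call initial data $(A_i,E_i,\lambda)$ *admissible* if they satisfy the Gauss law with $\theta=0$, and reduce to a Coulomb field

$$A_i=0,\qquad\lambda=0,\qquad E_i=\rho(y)\,x^i/|x|^9 \tag{3.4}$$

for $|x|\ge1/5$. The value $1/5$ is immaterial, because (3.1) is scale invariant.

**Theorem 1.** *Let $0<\sigma\le1$ and $M>0$. There are positive constants $t_*$, $\sigma'$ and $C$, depending only on $n,m,\sigma,M$, such that the following holds for all $R\ge1$, all $N\ge2\pi R^2$, and all admissible data with $\|(A_i,E_i,\lambda)\|_{m+1,\sigma}\le M$.*

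*(i) The 12D theory has a solution on $0\le t<t_*$ with these data, locally bounded in time in the norm $\|\cdot\|_{m,\sigma'}$. In the gauge (5.1) it is unique in this class.*

*(ii) The $U(N)$ theory has a solution on the same interval, with $\mathbf A_i=QA_i$ and $\boldsymbol\lambda=Q\lambda$ at $t=0$, such that*

$$\sup_{0\le t<t_*}\Big(\|\mathbf F-QF\|_{\rm mat}+\|\boldsymbol\lambda-Q\lambda\|_{\rm mat}+\frac{\|\mathbf A-QA\|_{\rm mat}}{(1+t)^{3/2}}\Big)\le C\frac{R^4}{N^2} . \tag{3.5}$$

*For any two components $f,g$ of $(F,\lambda)$, the gauge-invariant densities satisfy*

$$\sup_{0\le t<t_*}\Big\|\frac{(2\pi R)^2}N\operatorname{tr}\mathbf f\mathbf g-\int d^2y\,fg\Big\|_{L^1_x}\le C\frac{R^4}{N^2} . \tag{3.6}$$

*(iii) There is $M_0=M_0(n,m,\sigma)>0$ such that $t_*=\infty$ if $M\le M_0$. The 12D fields then decay uniformly as $O(t^{-3})$. In both theories $(F,\lambda)$ approaches a free solution in $L^2$ as $t\to\infty$, and these asymptotic states also differ by at most $CR^4/N^2$, in the sense of (3.5).*

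**Theorem 2.** *Suppose also that the data are independent of $R$ and vanish for $y$ outside a compact set $\Omega\subset\mathbb R^2$. Then there is a solution of the decompactified 12D theory on $0\le t<t_*$, vanishing for $y\notin\Omega$, which is gauge equivalent to the solution in Theorem 1 for every sufficiently large $R$. In particular, the $U(N)$ densities in (3.6) converge to its densities, uniformly in $t$, whenever $R\to\infty$ and $R^2/N\to0$.*

For the last statement we take $R=1$. Let $e_N(t)$ be the electric energy $\|\mathbf E(t)\|^2_{\rm mat}$ restricted to $|x|\le1/10$, for the $U(N)$ solution with initial data $\mathbf A_i=QA_i$, $\mathbf E_i=\boldsymbol\lambda=0$.

**Theorem 3.** *(i) Replace the exponent $1/2$ in $w$ by any $\gamma\in(0,1/2)$. There are arbitrarily small admissible data, independent of $N$ and with $E_i=\lambda=0$, and sequences $N\to\infty$, $t_N\to0$, such that $e_N(t_N)$ is bounded away from zero. Thus $\mathbf E$ cannot converge, uniformly on any interval $[0,t_*]$, to a 12D field that is continuous in time in $L^2$.*

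*(ii) For $\gamma=1/2$, there are large admissible data with $E_i=\lambda=0$ whose 12D solution is global, but for which $e_N$ does not converge to its 12D counterpart uniformly on $[0,1/30]$.*

## 4. Bracket Estimates and the Gauss Law

The estimates in this section and the next are uniform in $\theta\in[0,1]$ and $R\ge1$. We often drop the subscripts $\theta$ and $\sigma$, and write $(\cdot,\cdot)_r$ for the inner product of (3.2). We also need a norm that detects decay in $x$:

$$|f|_*\equiv\sum_I\int d\eta\,\langle\eta\rangle^{n+5}\,w\,\|\hat f_I\|_{W^{1,\infty}_x} . \tag{4.1}$$

**Lemma 1.** *Let $r=0$ or $r\ge n+1$. With $C=C(n,r)$,*

$$\|\{f,g\}\|_r\le C|f|_*\|\Lambda g\|_r+C|g|_*\|\Lambda f\|_r , \tag{4.2a}$$

$$\|\{f,g\}_\theta-\{f,g\}_0\|_r\le C\theta^2|f|_*\|\Lambda^3g\|_r+C\theta^2|g|_*\|\Lambda^3f\|_r , \tag{4.2b}$$

$$|(g,\{f,g\})_r|\le C|f|_*\big(\|g\|_r^2+\sigma\|\Lambda^{1/4}g\|_r^2\big)+C|g|_*\|\Lambda^{3/4}f\|_r\|\Lambda^{1/4}g\|_r . \tag{4.2c}$$

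*For $r=0$ the last term of each line can be omitted. If $f$ has no body, $\Lambda g$ can be replaced by $g$ in (4.2a), and likewise with $f$ and $g$ exchanged. A common factor $\Lambda^b$, $|b|\le1$, may be inserted in all the norms $\|\cdot\|_r$ and in both entries of the inner product.*

*Proof.* Consider the component $I$ of the bracket. Its weight is $W\equiv\langle\eta\rangle^{b-|I|}w$. Let $\xi$ and $\zeta$ be the momenta of $f$ and $g$, and $\eta=\xi+\zeta$. Since $\langle\cdot\rangle$ and $w$ are submultiplicative,

$$W(\eta)\le\langle\xi\rangle^{n+1}w(\xi)W(\zeta), \tag{4.3}$$

and similarly with $\xi\leftrightarrow\zeta$. Also $|\nabla W(z)|\le C(\langle z\rangle^{-1}+\sigma\langle z\rangle^{-1/2})W(z)$, and $\langle\zeta\rangle\le\langle\xi\rangle\langle z\rangle$ on the segment from $\zeta$ to $\eta$. Therefore

$$\langle\zeta\rangle|W(\eta)-W(\zeta)|\le C\langle\xi\rangle^{n+3}w(\xi)\big(1+\sigma\langle\zeta\rangle^{1/2}\big)W(\zeta). \tag{4.4}$$

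In $x$ we use the Moser inequalities [15], for $|\alpha|\le r$:

$$\begin{aligned}\|uv\|_{H^r}&\le C\big(\|u\|_\infty\|v\|_{H^r}+\|u\|_{H^r}\|v\|_\infty\big),\\ \|[\partial^\alpha,u]v\|_{L^2}&\le C\big(\|\nabla u\|_\infty\|v\|_{H^{r-1}}+\|u\|_{H^r}\|v\|_\infty\big).\end{aligned} \tag{4.5}$$

To get (4.2a) and (4.2b), use (2.3), the first line of (4.5), and $\langle\eta\rangle^r\le C(\langle\xi\rangle^r+\langle\zeta\rangle^r)$. Move $W$ onto the factor measured in $L^2$ by (4.3), and apply Young's inequality. The other factor acquires at most $n+4$ powers of its momentum. For $r=0$ we can always put $f$ in $L^\infty$. If $f$ has no body, the contributing components of $g$ have degree at most $|I|-1$. The factor $\langle\eta\rangle^{-|I|}$ in $W$ then absorbs one power of $\Lambda$.

This also proves (4.2c) for the part of $f$ without body, if in the second term we use

$$\langle\xi\rangle\le\langle\xi\rangle^{3/4}\langle\eta\rangle^{1/4}\langle\zeta\rangle^{1/4}. \tag{4.6}$$

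For the body of $f$, the inner product is a sum of terms $(Pg_I,P\{f,g_I\})_{L^2}$, with $P=W\partial_x^\alpha$ or $P=W\Lambda^r$. By the last identity in (2.3), we may subtract $\{f,Pg_I\}$ from the second entry. For $P=W\partial_x^\alpha$, the difference has Fourier transform

$$\int d\zeta\,h_\theta(\xi,\zeta)\Big(\big(W(\eta)-W(\zeta)\big)\hat f(\xi)\,\partial^\alpha\hat g_I(\zeta)+W(\eta)\,[\partial^\alpha,\hat f(\xi)]\,\hat g_I(\zeta)\Big).$$

For the first term use (4.4) and $\langle\zeta\rangle^{1/2}\le\langle\zeta\rangle^{1/4}\langle\eta\rangle^{1/4}\langle\xi\rangle^{1/4}$. For the second use (4.5), which gives two pieces. One is bounded by $C|f|_*\|g\|_r^2$, because $\langle\zeta\rangle\|v\|_{H^{r-1}}\le C(\|v\|_{H^r}+\langle\zeta\rangle^r\|v\|_{L^2})$. The other gives the last term of (4.2c), by (4.6). For $r=0$ there is no commutator with $\partial^\alpha$.

Finally, let $P=W\Lambda^r$ with $r\ge n+1$, and put $W_r\equiv\langle\cdot\rangle^rW$. If $|\xi|\le|\zeta|$, then $\langle z\rangle\le2\langle\zeta\rangle$ on the segment, so (4.4) holds for $W_r$ too. If $|\zeta|<|\xi|$, then $W_r(\eta)+W_r(\zeta)\le C\langle\zeta\rangle^{n+1}w(\zeta)W_r(\xi)$. We then put $g$ in $L^\infty$ and use (4.6). ∎

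The embedding $H^6(\mathbb R^9)\subset W^{1,\infty}$, the Cauchy-Schwarz inequality in $\eta$, and (4.2a) give

$$|f|_*\le C\|f\|_{2n+13},\qquad\|\{f,g\}\|_r\le C\|f\|_{r+1}\|g\|_{r+1}\quad(r\ge2n+12). \tag{4.7}$$

**Lemma 2.** *Let $f(s)$ be even, with $\|f(s)\|_{m,\sigma}\le M$ for $0\le s\le s_0$, and let $v\in\mathbb R^9$. The equation $\partial_su+v\cdot\partial_xu+\{f,u\}=0$ has a unique solution with $\|u(s)\|_{m,\sigma_1}\le C\|u(0)\|_{m,\sigma}$. The constants $\sigma_1>0$ and $C$ depend only on $n,m,\sigma,M,s_0$.*

*Proof.* Use the radius $\sigma(s)=\frac12\sigma e^{-Ls}$, at which $\|\Lambda^{3/4}f\|_m\le CM$. By (4.2c) and (4.7),

$$\tfrac12\partial_s\|u\|_m^2\le(CM-L)\sigma(s)\|\Lambda^{1/4}u\|_m^2+CM\|u\|_m^2+CM\|u\|_m\|\Lambda^{1/4}u\|_m .$$

For $L=CM+1$ the right side is at most $C'\|u\|_m^2$. The same bound holds when the equation is projected onto $|\eta|\le K$, and a weak limit as $K\to\infty$ is a solution. Uniqueness follows from (4.2c) with $r=\sigma=0$. ∎

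We can now impose the Gauss law at $\theta\ne0$. For admissible data, the defect $G\equiv J^0-D_iE_i$ is supported in $|x|\le1/5$. By (4.2b) it obeys $\|G\|_{m,\sigma/2}\le C\theta^2M^2$. Solve $\partial_su+D_1u=0$ with $u(0)=G$. Then

$$D_1\int_0^{3/5}u\,ds=G-u(\tfrac35). \tag{4.8}$$

The bracket acts pointwise in $x$, so the support of $u$ is simply translated. Hence $u(\frac35)$ is supported inside the shell $1/5<|x|<1$, where $A_i=0$.

Put $\delta\rho\equiv|S^8|^{-1}\int d^9x\,u(\frac35)$. Let $\chi$ be a radial cutoff that rises from 0 to 1 inside the shell. Then $u(\frac35)-\partial_i(\chi\,\delta\rho\,x^i/|x|^9)$ is supported in the shell and has integral zero. On a bounded smooth domain, Bogovskii's operator [16] is a linear right inverse of the divergence on functions of integral zero, bounded from $H_0^r$ to $H_0^{r+1}$ for every $r\ge0$. Applying it in $x$, we find $E'_i$ with $\partial_iE'_i=u(\frac35)$, which vanishes for $|x|\le1/5$ and equals $\delta\rho\,x^i/|x|^9$ for $|x|\ge1$. Therefore

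$$E_i^\theta\equiv E_i+\delta_{i1}\int_0^{3/5}u\,ds+E_i' \tag{4.9}$$

satisfies the Gauss law with parameter $\theta$ exactly.

The corrected data have the form (3.4) for $|x|\ge1$, with charge $\rho+\delta\rho$. Choose a smaller radius $\sigma_0>0$, independent of $\theta$ and $R$, so as to absorb powers of $\Lambda$. In the norm $\|\Lambda^2\cdot\|_{m,\sigma_0}$, the corrected $(A_i,F_{\mu\nu},\lambda)$ are then bounded by $CM$, and differ from their values at $\theta=0$ by at most $C\theta^2M$. For $M\le1$, neither $C$ nor $\sigma_0$ depends on $M$. Below we rename $CM$ as $M$, and $\rho+\delta\rho$ as $\rho$.

## 5. The Sliding Gauge and Convergence for All Times

We now prove Theorem 1. Neither standard gauge suits the global problem. In the temporal gauge $A_i$ need not decay. In the Lorenz gauge the term $\{A_i,A_0\}$ costs a full derivative in $y$, whereas a decreasing radius $\sigma$ pays for only half of one. We therefore impose the Lorenz condition only on the modes with $\langle\eta\rangle\lesssim t$.

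Put $\tau\equiv1+t$ and $\Pi\equiv\Pi_0(\Lambda/\tau)$. Here $\Pi_0$ is smooth, takes values in $[0,1]$, equals 1 on $[0,\frac12]$ and vanishes on $[1,\infty)$. Put $\varphi\equiv\tau^{-7}\varphi_0(x/\tau)$, where $\varphi_0$ is smooth and equals $|x|^{-7}/7$ for $|x|\ge1$. Our gauge is

$$A_0=\Pi a+\rho\varphi,\qquad\partial_ta=\Pi\,\partial_iA_i,\qquad a|_{t=0}=0 . \tag{5.1}$$

We treat $\mathcal A\equiv(a,A_i)$ and $\Psi\equiv(E_i,B_{i<j},\lambda)$ as independent unknowns, and complete (5.1) by

$$\partial_tA_i=E_i+D_iA_0, \tag{5.2a}$$

$$D_0E_i=D_jB_{ji}-J_i,\qquad D_0B_{ij}=D_iE_j-D_jE_i,\qquad D_0\lambda=-\gamma^iD_i\lambda . \tag{5.2b}$$

Eq. (5.2b) has the form $D_0\Psi=S^iD_i\Psi-(J_i,0,0)$. The $S^i$ are constant symmetric matrices, and $\nu_iS^i$ has norm at most 1 for a unit vector $\nu$.

This system implies (3.1). Indeed, (5.2a) says $E_i=F_{0i}$. The Bianchi identity then gives $D_0(B_{ij}-F_{ij})=0$, so $B_{ij}=F_{ij}$ persists in time. The Dirac equation gives $D_\mu J^\mu=0$, and $D_iD_jF_{ji}=0$. Hence $D_0(D_iE_i-J^0)=0$, and the Gauss law persists as well.

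**Energy inequality.** For a constant $\kappa_0$ to be chosen, define

$$\kappa\equiv\kappa_0\tau^{-3/2},\qquad\mathcal M\equiv|A_\mu|_*+|\Psi|_* ,$$

$$\mathcal E^2\equiv\|\Psi\|_m^2+\kappa^2\|\Lambda^{1/2}\mathcal A\|_m^2,\qquad\mathcal D^2\equiv\|\Lambda^{1/4}\Psi\|_m^2+\kappa^2\|\Lambda^{3/4}\mathcal A\|_m^2 . \tag{5.3}$$

All norms are taken at a decreasing radius $\sigma(t)$, with $\sigma(0)=\sigma_0$. Suppose that $\mathcal M\le\kappa^2$.

In $\frac12\partial_t\mathcal E^2$, the change of radius contributes $\dot\sigma\mathcal D^2$, and the change of $\kappa$ contributes a non-positive term. The terms $S^i\partial_i\Psi$ integrate to zero. So does the pair $\Pi\partial_iA_i$, $\Pi\partial_ia$. Since $\varphi$ is bounded in $H^{m+1}_x$, we have $\|\Lambda^2\rho\varphi\|_m+\|\Lambda^2\rho\,\partial_i\varphi\|_m\le CM$. The remaining terms are bounded as follows.

- The terms $E_i+\rho\,\partial_i\varphi$ in (5.2a) give $C\kappa\mathcal D(\mathcal D+M)$.
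- For the brackets $\{A_\mu,\Psi\}$, diagonalize each $S^i$ separately and use (4.2c). This gives $C\kappa^2\mathcal D^2+C\kappa^2(\kappa^{-1}\mathcal D+M)\mathcal D$.
- The current gives $C\kappa^2\mathcal D^2$, by (4.2a) for two factors without body.
- For $\{A_0,A_i\}$, use (4.2c) with $b=\frac12$, together with $\|\Lambda^{5/4}\Pi a\|_m\le\tau^{1/2}\|\Lambda^{3/4}a\|_m$. This gives $C\kappa^2\tau^{1/2}\mathcal D^2+C\kappa^3M\mathcal D$.

The last item is where the cutoff $\Pi$ is needed. Since $\kappa^2\tau^{1/2}\le\kappa_0\kappa$, there is $C_1=C_1(n,m)$ such that

$$\tfrac12\partial_t\mathcal E^2\le\dot\sigma\mathcal D^2+C_1(1+\kappa_0)^2\kappa\,(\mathcal D^2+M^2). \tag{5.4}$$

We choose

$$\dot\sigma=-C_1(1+\kappa_0)^2\kappa . \tag{5.5}$$

Then $\mathcal E^2+2\sigma M^2$ does not increase, so $\mathcal E\le CM$ as long as $\sigma\ge\sigma_0/2$. From here on, constants may depend on $\kappa_0$.

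**Comparison of two solutions.** Take a solution with parameter $\theta$ and a primed solution with parameter 0. Suppose that both obey $\mathcal M\le\kappa^2$ and $\mathcal E\le CM$. Define $\delta\mathcal E$ and $\delta\mathcal D$ for their difference by (5.3), with $m$ replaced by 0. Split each bracket as

$$\{f,g\}_\theta-\{f',g'\}_0=\{f,\delta g\}_\theta+\{\delta f,g'\}_\theta+\big(\{f',g'\}_\theta-\{f',g'\}_0\big). \tag{5.6}$$

For $(f,g)=(A_\mu,\Psi)$ or $(A_0,A_i)$, estimate the first term by (4.2c) with $r=0$. For the second, (4.2a) with $r=0$ gives

$$\|\Lambda^{-1/4}\{\delta A_\mu,\Psi'\}\|_0\le C\kappa^2\|\Lambda^{3/4}\delta A_\mu\|_0,\qquad\|\Lambda^{1/4}\{\delta A_0,A_i'\}\|_0\le C\kappa^2\|\Lambda^{5/4}\delta A_0\|_0 .$$

For the current, the first two terms are bounded by $C\kappa^2\|\delta\lambda\|_0$. These are the same bounds as in the list above. In every case the third term contributes at most $C\theta^2\kappa^2M\,\delta\mathcal D$, by (4.2b). The two charges differ by $O(\theta^2M)$.

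Thus, with $C_1$ chosen large enough, (5.4) holds for the difference, with $M$ replaced by $C\theta^2M$. Since $\delta\mathcal E(0)\le C\theta^2M$, we obtain

$$\delta\mathcal E(t)\le C\theta^2M . \tag{5.7}$$

For two solutions with the same $\theta$ and the same data, this argument gives uniqueness. Here no smallness is needed. On a bounded time interval we may take $\kappa_0$ large, and reset the radius after each short step, because the difference is still zero.

The uniqueness argument also works within the region $|x|\ge\tau$. The estimates for $r=0$ involve only $L^2$ and $L^\infty$ norms over that region, and the boundary flux has the favorable sign because all speeds are at most 1. Now (3.4), with $a=B_{ij}=0$ and $A_0=\rho/7|x|^7$, solves (5.1) and (5.2) there, since $\{\rho,\rho\}=0$. Hence *the solution equals this Coulomb field for $|x|\ge\tau$.*

**Existence.** Suppose that at a time $t_0$ we have $\mathcal M\le\kappa^2/2$ and $\mathcal E\le CM$. Project the data, $\rho$ and the equations onto $|\eta|\le K$. The result is a finite semilinear symmetric hyperbolic system, which is solvable by iteration in $H^m_x$ as long as that norm is finite. The projection is self-adjoint, so (5.4) holds while $\mathcal M\le\kappa^2$.

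During that time, (4.7) and the equations bound $\|\partial_t(\mathcal A,\Psi)\|_{m-1}$. Hence $\mathcal M$ increases at a bounded rate, and $\mathcal M\le\kappa^2$ persists on an interval $[t_0,t_0+h]$. The step $h$ is independent of $K,\theta,R$, and is bounded below when $t_0$ is bounded, provided that $\sigma\ge\sigma_0/2$.

By the Arzelà-Ascoli theorem, a subsequence converges locally uniformly as $K\to\infty$, together with its first derivatives. The limit solves (5.1) and (5.2), and inherits the bounds on $\mathcal M$ and $\mathcal E^2+2\sigma M^2$ by Fatou's lemma.

For arbitrary $M$, choose $\kappa_0^2=CM\ge2\mathcal M(0)$. One such step gives existence up to a time $t_*$ independent of $\theta$ and $R$. This proves (i).

Define the $U(N)$ solution as the image under $Q$ of the solution with $\theta=2\pi R^2/N$. Then (5.7) and (2.7) give (3.5), since $w$ dominates every power of $\langle\eta\rangle$. The modes with $|\eta|\ge\pi R/\theta$ have norm $O(\theta^2)$, so the remark after (2.7) and the Cauchy-Schwarz inequality give (3.6). This proves (ii), on any interval on which $\mathcal M\le\kappa^2$ and $\sigma\ge\sigma_0/2$.

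**Decay.** For (iii), let $M\le1$. Since $\int_0^\infty\kappa\,dt=2\kappa_0$, we can fix $\kappa_0$ so small that $\sigma(t)>\sigma_0/2$ for all $t$. We claim that for small $M$, on any interval $[0,t_0]$ on which the solution has been constructed,

$$\mathcal M\le C_2M\tau^{-3}, \tag{5.8}$$

with $C_2$ independent of $t_0$. If $C_2M\le\kappa_0^2/2$, the existence step can then be repeated indefinitely.

Let $Z$ range over $\partial_\mu$, $x^i\partial_j-x^j\partial_i$, $\tau\partial_i+x^i\partial_t$ and $\tau\partial_t+x^i\partial_i$. We write $Z^k$ for the collection of products of at most $k$ of them, and $\partial$ for a derivative in $(t,x)$. Each $Z$ is a derivation of the bracket, and $[\Box,Z]$ is a constant multiple of $\Box$. The Klainerman-Sobolev inequality [13] in nine space dimensions gives

$$\|u(t)\|_{L^\infty_x}\le C\tau^{-4}\|Z^5u(t)\|_{L^2_x}. \tag{5.9}$$

Put

$$[u]_j\equiv\sum_I\int d\eta\,\langle\eta\rangle^jw\,\|\hat u_I\|_{L^2_x},$$

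and let $[u]_j^\infty$ be the same expression with $L^\infty_x$. Then $[u]_j\le C\|u\|_{j+n+2}$, and (2.3) gives $[\{f,g\}]_j\le[f]^\infty_{j+1}[g]_{j+1}$.

We first derive a crude bound on $V\equiv(A_\mu,\lambda)$. The energy bound gives $\|(\mathcal A,\Psi)\|_m\le CM\tau^{3/2}$. The equations are quadratic, so (4.7) and induction give $\|\partial_t^k(\mathcal A,\Psi)\|_{m-k}\le CM\tau^{3(k+1)/2}$ for $k\le12$. For $|x|\le\tau$, each $Z$ costs at most one power of $\tau$. For $|x|\ge\tau$, the field is explicit, and its $Z$-derivatives are $\rho$ times functions that are $O(|x|^{-7})$. Consequently

$$[Z^{10}\partial^\alpha V]_j\le CM\tau^{30}\qquad(|\alpha|\le2,\ \ j\le n+286). \tag{5.10}$$

Next, define

$$X_j\equiv[\partial Z^{10}V]_j+\tau^{-1}[Z^{10}V]_j,\qquad X(t)\equiv\sup_{t'\le t}X_{n+6}(t').$$

The function $X$ is continuous, and $X(0)\le CM$. Split the momentum integral at $\langle\eta\rangle=\tau^{1/8}$, and use (5.10) with $j=n+248$ above that value. Together with (5.9), this gives

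$$X_{n+8}\le\tau^{1/4}X+CM,\qquad[Z^5V]_j^\infty\le C\tau^{-3}X_j . \tag{5.11}$$

Expand the first equation in (3.1), and apply $\partial_t-\gamma^i\partial_i$ to the second. Up to constant coefficients, we get

$$\Box V=\partial(\partial^\mu A_\mu)+\{V,\partial V\}+\{V,V\}+\{V,\{V,V\}\} . \tag{5.12}$$

By (5.1),

$$\partial^\mu A_\mu+\rho\,\partial_t\varphi=(1-\Pi^2)\partial_iA_i-\dot\Pi a .$$

The right side contains only modes with $\langle\eta\rangle\ge\tau/2$. By (5.10), its contribution to $[Z^{10}\Box V]_{n+6}$ is at most $CM\tau^{30-280}$. The function $\partial_t\varphi$ is homogeneous of degree $-8$ in $(\tau,x)$ and is supported in $|x|\le\tau$. It contributes at most $CM\tau^{-9/2}$.

When $Z^{10}$ acts on a nonlinear term in (5.12), at most eleven derivatives are distributed among the factors. All factors but one therefore carry at most five. We put these in $L^\infty_x$ by (5.11), and bound the remaining factor by $C\tau X_{n+8}$. Thus

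$$[Z^{10}\Box V]_{n+6}\le CM\tau^{-9/2}+C\tau^{-2}X_{n+8}^2+C\tau^{-5}X_{n+8}^3\le C\tau^{-3/2}\big(M+X^2+X^3\big). \tag{5.13}$$

Apply the energy inequality for $\Box$ to each Fourier mode, and recall that $w$ decreases in time. This bounds $[\partial Z^{10}V]_{n+6}$ by $C(M+X^2+X^3)$. One further integration in time bounds $\tau^{-1}[Z^{10}V]_{n+6}$ by the same quantity. Hence $X\le C(M+X^2+X^3)$, and by continuity $X\le CM$ for small $M$. Finally, (5.11) and the definition of $F_{\mu\nu}$ give $\mathcal M\le C\tau^{-3}(X+X^2)$, which is (5.8).

The solutions are therefore global for every $\theta\in[0,1]$, and (5.7) holds for all time. By (4.2a), $\|(\partial_t-S^i\partial_i)\Psi\|_{0,\sigma_0/2}\le C\tau^{-3}$. The free evolution is unitary, so $\exp(-tS^i\partial_i)\Psi(t)$ has a limit as $t\to\infty$. It also commutes with $Q$, and (5.7) passes to the limit. This completes the proof of Theorem 1. ∎

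## 6. Decompactification

To prove Theorem 2, we set $\theta=0$. The gauge (5.1) is non-local in $y$, so we first pass to the temporal gauge.

Let $\mathcal U(t)$ be the map $u(t)\mapsto u(0)$ on solutions of $D_0u=0$. By Lemma 2, it preserves Gevrey class 2, with a positive radius on each bounded time interval. It preserves brackets and products, since $D_0$ is a derivation of both. It also preserves $\int d^2y$. Define

$$\Psi'\equiv\mathcal U\Psi,\qquad A'_i\equiv A_i(0)+\int_0^tE'_i\,dt',\qquad A_0'\equiv0 . \tag{6.1}$$

We have $\partial_t(\mathcal Uu)=\mathcal UD_0u$. The time derivative of $\mathcal UD_i\mathcal U^{-1}$ is $\mathcal U[D_0,D_i]\mathcal U^{-1}=\{E_i',\cdot\}$, so $\mathcal UD_i\mathcal U^{-1}=D'_i$. Hence the primed fields solve (5.2) in the temporal gauge. They have the same initial data and the same densities (3.6). The uniqueness argument of section 5 applies to this gauge, with $\Pi=\varphi=0$.

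Now fix $y_0\notin\Omega$. Let $u(t,x)$ be the collection of first $y$-derivatives of $(A_i',\Psi')$ at $y_0$. Each term in $\partial_y\{f,g\}_0$ is the product of a first and a second $y$-derivative. Differentiating (5.2) therefore gives a linear homogeneous symmetric hyperbolic system for $u$ in $(t,x)$, with bounded coefficients of order zero. Its initial data vanish, so $u=0$.

It follows that all brackets vanish at $y_0$. The fields there obey the free equations with zero data, and so they vanish too. Thus *the solution never leaves $\Omega$*.

Once $\Omega$ lies inside a period square, we can extend the solution by zero to $\mathbb R^2$, or transfer it to any larger torus. It remains in Gevrey class 2 by (3.3). By uniqueness, it is independent of $R$. Theorem 2 now follows from (3.6). ∎

## 7. Dimensional Reduction into 3D and Failure of the Limit

The exponent $1/2$ can already be seen in the decompactified 12D theory. Direct substitution shows that

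$$A_1+iA_2=i\,p\,x^1+\epsilon\cosh(\sqrt k\,t)\,e^{-k(x^1)^2/2+ikq}, \tag{7.1}$$

with all other fields zero, is an exact solution for every $\epsilon$ and every $k>0$. It has $F_{12}=p$, and is a Nielsen-Olesen mode [14] growing at the rate $\sqrt k$. To prove Theorem 3 we need localized data, and we must follow the instability in the nonlinear $U(N)$ theory.

**The data.** We use the lattice superposition of unstable modes [17],

$$\psi(X)\equiv\sum_{j\in\mathbb Z}e^{ijX^2-(X^1+j)^2/2},\qquad(\partial_1-i\partial_2+X^1)\psi=0 , \tag{7.2}$$

whose modulus is doubly periodic. Choose the following smooth functions.

- $\chi_0(x)$ equals 1 for $|x|\le1/6$ and vanishes for $|x|\ge1/5$.
- $\chi_1(x^1,x^2)\ge0$ is not identically zero, and is supported in the disc of radius $1/30$ about the origin.
- $\chi_2(p)$ equals 1 for $|p|\le\pi/32$ and vanishes for $\pi/16\le|p|\le\pi$.
- $\chi_3(p)$ equals $\pm\frac12$ for $|p\mp\pi/4|\le\pi/32$ and vanishes for $|p|\le\pi/8$.

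We take $\chi_2$ and $\chi_3$ periodic and of Gevrey class $3/2$. For $B_0>0$ and $0<\gamma\le1/2$, set

$$A_1+iA_2=\chi_0\Big(iB_0\chi_3\,x^1+2\chi_1\chi_2\sum_ke^{-2k^\gamma}\psi(\omega_kx^1,\omega_kx^2)\,e^{ikq}\Big),\qquad\omega_k^2\equiv\frac{2kB_0}\pi . \tag{7.3}$$

Here $k$ runs over the powers of 8 above some $k_0$. All other data vanish, so the Gauss law holds in both theories.

Each $x$-derivative of the $k$-th term costs a factor $O(k)$. With the weight $\exp\langle\eta\rangle^\gamma$, that term therefore has norm $O(k^{m+1}e^{-k^\gamma})$. The sum is as small as we wish for large $k_0$, and the full data then have norm $O(B_0)$.

In the cone $|x|+t\le1/6$ we may replace $\chi_0$ by 1, by finite propagation speed. The $U(N)$ equations then reduce to pure YM theory in the 3D space-time $(t,x^1,x^2)$. In the temporal gauge, this theory has unique global solutions for smooth data, with propagation speed 1 and no condition at spatial infinity [18].

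**The $SU(2)$ blocks.** Take $N=4k$, with $k$ one of the modes in (7.3). There are at least $N/32$ values of $j$ with $|2\pi j/N+\pi/4|\le\pi/32$. For each of them, consider the plane spanned by $|j+k\rangle$ and $|j\rangle$.

By (2.4), a mode $k'\le k/8$ shifts the argument of $\chi_2$ by at most $\pi/32$. A mode $k'\ge8k$ shifts it by a multiple of $2\pi$. All these modes therefore annihilate the plane. The mode $k$ and the function $\chi_3$ preserve it, with

$$Q\chi_3=T\equiv\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q(\chi_2e^{ikq})=T_+\equiv\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

Each plane thus carries an $SU(2)$ solution that decouples exactly from the rest.

Write $\omega=\omega_k$, and rescale by $X=\omega(x^1,x^2)$, $s=\omega t$ and $\mathbf A_i=(B_0/\omega)(\delta_{i2}X^1T+u_i)$. The bracket becomes $i[\,\cdot\,,\cdot\,]$. Let $\bar D_i$ be the covariant derivative of the background $\delta_{i2}X^1T$. The magnetic field is $T+f$, where $f\equiv\bar D_1u_2-\bar D_2u_1+i[u_1,u_2]$. The field equations are

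$$\ddot u_1=-\bar D_2f+(Lu)_1-i[u_2,f],\qquad\ddot u_2=\bar D_1f+(Lu)_2+i[u_1,f], \tag{7.4}$$

with $Lu\equiv(i[T,u_2],-i[T,u_1])$. The operator $L$ is symmetric, with norm 1, for the inner product $\int d^2X\operatorname{tr}u_iv_i$. The initial data are

$$u=\delta\,\chi_1v,\qquad\dot u=0,\qquad v\equiv(\psi T_+,\,-i\psi T_+)+\text{h.c.},\qquad\delta\equiv\frac{\omega}{B_0}e^{-2k^\gamma}.$$

The field $v$ is bounded and satisfies $Lv=v$. By (7.2), it also satisfies $\bar D_1v_2-\bar D_2v_1=0$.

**Nonlinear growth.** We pass from linear to nonlinear instability in the manner of [19]. Here energy conservation supplies the required upper bound directly. Since $u$ has compact support, the excess energy

$$\|\dot u\|^2+\int d^2X\operatorname{tr}\big((T+f)^2-T^2\big)=\|\dot u\|^2+\|f\|^2-(u,Lu) \tag{7.5}$$

is conserved. Initially it is $O(\delta^2\omega^2)$. Hence $\|\dot u\|^2+\|f\|^2\le\|u\|^2+C\delta^2\omega^2$, and Gronwall's inequality gives

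$$\|u\|+\|f\|\le C\delta\omega e^s . \tag{7.6}$$

Put $z\equiv(v,u)$. For large $\omega$, the periodicity of $|\psi|$ gives $z(0)\ge c\,\delta\omega^2$ with $c>0$. Pairing (7.4) with $v$ and integrating by parts, we get $\ddot z=z+O(\|u\|\|f\|)$. Therefore

$$\dot z(s)\ge c\,\delta\omega^2\sinh s-C\delta^2\omega^2e^{2s}. \tag{7.7}$$

Choose $s$ so that $\delta e^s$ is a fixed, sufficiently small constant. Then $\dot z\ge c'\omega^2$. In the original variables, this happens at

$$t_N=\big(1+o(1)\big)\sqrt{2\pi/B_0}\;k^{\gamma-1/2}. \tag{7.8}$$

If $t_N\le1/30$, then $u$ is supported in $|X|\le\omega/15$. Thus $\dot z\le C\omega\|\dot u\|$, and $\|\dot u\|\ge c''\omega$. The electric energy of one block in the $(x^1,x^2)$ plane is $B_0^2\omega^{-2}\|\dot u\|^2$. Sum over the $N/32$ blocks, and integrate over a ball of radius $1/30$ in the other seven directions. This region lies in $|x|\le1/10$, and inside the cone. We obtain

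$$e_N(t_N)\ge c_0B_0^2 \tag{7.9}$$

for large $k$, with $c_0>0$ independent of $k$ and $k_0$.

For $\gamma<1/2$, we have $t_N\to0$ for every $B_0>0$. This proves Theorem 3(i).

For $\gamma=1/2$, take $B_0>1800\pi$, so that eventually $t_N\le1/30$. In the 12D theory, the first term of (7.3) generates a global Abelian solution, proportional to $\chi_3(p)$, with no electric field in the cone. For large $k_0$, the second term generates a global solution by Theorem 1(iii), with electric energy as small as we wish. By section 6, its temporal-gauge form stays in $|p|\le\pi/16$. The two solutions have disjoint supports in $y$, so their sum is a global 12D solution. Its electric energy in the cone is less than $c_0B_0^2/2$ for large $k_0$. Together with (7.9), this proves Theorem 3(ii). ∎

## 8. Concluding Remarks

We have shown that the 12D gauge theory of [6] governs the large $N$ dynamics of classical 10D supersymmetric YM theory, with an error $O(R^4/N^2)$. Gevrey class 2 is the largest Gevrey class in which this holds for all admissible data. For small data the limit is uniform for all time, and extends to scattering states. Eq. (3.6) covers, for example, the gauge-field stress tensor and the supercurrent.

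The global result uses the large number of space dimensions. By (5.5), the Gevrey radius is spent at a rate given by the square root of the bound on the fields. In nine space dimensions, dispersion makes this rate integrable. This mechanism is absent from the reduction to the supermembrane considered in [6].

The signature $(10,2)$ proposed in [6] plays no role in the Cauchy problem. The evolution has one time, and the extra coordinates enter only through their area form. Section 6 shows, moreover, that a solution never spreads into a region of the extra dimensions where its data vanish. We do not address the question, raised in [6], of a Lorentz invariant lagrangian.

Finally, our theorems do not establish a quantum 't Hooft limit. Numerical evidence against replacing commutators by Poisson brackets in a quantum matrix model is discussed in [20]. Theorem 3 exhibits a related obstacle at the classical level: modes smaller than every power of $1/N$ can destroy the limit in an arbitrarily short time.
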